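\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}

\title{Finding rainbow cycles deterministically, down to the harmonic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a $k$-partite digraph with parts $V_1,\dots,V_k$ in which every vertex has an out-neighbour in each of the other parts. A directed cycle is rainbow if it meets every part at most once. Chaudhury, Garg, Mehlhorn, Mehta and Misra asked how many parts of size at most $d$ force a rainbow cycle. After a sequence of improvements, Sivashankar showed that $k>ed$ suffices. He gave a randomized algorithm for finding the cycle, and left open whether it can be found in deterministic polynomial time.

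We answer this question with a deterministic algorithm that uses a number of operations linear in the size of the input. In fact, for every $\eps>0$ there is a constant $C$ such that our algorithm succeeds whenever $\sum_i 1/(|V_i|+C)\ge 1+\eps$. This is asymptotically best possible for arbitrary, possibly very different, part sizes, since any sizes with $\sum_i 1/|V_i|\le 1$ occur in an example without rainbow cycles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 2021, Chaudhury, Garg, Mehlhorn, Mehta and Misra~\cite{CGMMM} reduced a problem on the fair division of indivisible goods to an extremal question about cycles in multipartite digraphs. The question has since been studied in its own right, partly because it contains the zero-sum cycle problem of Alon and Krivelevich~\cite{AK} as a special case~\cite{AACGMM,BBK}.

By a \emph{system} we mean a finite digraph $G$ with a partition of its vertex set into non-empty \emph{parts} $(V_i)_{i\in I}$, such that every vertex has no out-neighbour in its own part and exactly one out-neighbour in each other part.\footnote{In~\cite{CGMMM}, every vertex is required to have at least one in-neighbour in each other part. Reversing all arcs and discarding the surplus ones gives our setting.} A directed path or cycle is \emph{rainbow} if no two of its vertices lie in the same part. A system with $k$ parts and $N$ vertices is given by a table with $(k-1)N$ entries. Our main result is the following.

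\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a positive integer $C$ such that every system with
\[
\sum_{i\in I}\frac{1}{|V_i|+C}\ \ge\ 1+\eps
\]
contains a rainbow cycle. Moreover, if the system has $k$ parts and $N$ vertices, then a deterministic algorithm finds such a cycle with $O_\eps(kN)$ operations.
\end{theorem}

Here an operation is a table look-up or an arithmetic operation on rationals of polynomial length, so the running time is polynomial in the usual sense.

The constant $1$ in Theorem~\ref{thm:main} cannot be lowered, however the sizes of the parts are distributed. Indeed, let $(d_i)_{i\in I}$ be positive integers with $\sum_i 1/d_i\le 1$. On a circle of length $1$, choose disjoint sets $V_i$, where $V_i$ consists of $d_i$ equally spaced points, and join every point to the next point of each other part in clockwise direction. An arc entering $V_i$ advances by a positive amount smaller than $1/d_i$. Hence a rainbow cycle would advance by a total strictly between $0$ and $1$, which is impossible. For equal sizes, this is the construction of~\cite{CGMMM}. Some correction for small parts, such as the constant $C$, is also needed. For instance, the same rule applied to the cyclic word $1\,3\,2\,3\,1\,3\,2\,3$ gives a system without rainbow cycles whose parts have sizes $2$, $2$ and $4$.

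Sivashankar~\cite{S} proved that a system with more than $ed$ parts of size at most $d$ has a rainbow cycle. His proof is a counting argument, which he turned into a randomized algorithm, and he left open the existence of a deterministic polynomial-time algorithm at this threshold. We settle this problem.

\begin{corollary}\label{cor:ed}
There is a deterministic algorithm which, given a system with $k>ed$ parts of size at most $d$, finds a rainbow cycle with $O(k^2d)$ operations.
\end{corollary}

By Theorem~\ref{thm:main}, the condition $k>ed$ can be weakened to $k\ge(1+\eps)(d+C)$, and by the example above $1+\eps$ cannot be replaced by $1$.

Let us also record the consequence for fair division. A partial allocation $(X_1,\dots,X_n)$ of goods to agents with valuations $v_1,\dots,v_n$ is \emph{$(1-\alpha)$-EFX} if $v_i(X_i)\ge(1-\alpha)v_i(X_j\setminus\{g\})$ for all $i,j$ and all $g\in X_j$. For additive valuations and any $d$, the procedure of~\cite{CGMMM} computes such an allocation with at most $2n/(\alpha d)+T$ unallocated goods, provided that it can find rainbow cycles in systems with more than $T$ parts of size at most $d$ (see~\cite[Section~2]{S} for this formulation). Apart from this subroutine, the procedure is deterministic and runs in time polynomial in the input size and $1/\alpha$. Taking $d=\lceil\sqrt{n/\alpha}\,\rceil$ and $T=\lceil ed\rceil$, we obtain a deterministic version of the main algorithmic result of~\cite{S}.

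\begin{corollary}\label{cor:efx}
For $n$ agents with additive valuations and $0<\alpha\le 1/2$, a partial $(1-\alpha)$-EFX allocation with $O(\sqrt{n/\alpha})$ unallocated goods can be computed deterministically, in time polynomial in the input size and $1/\alpha$.
\end{corollary}

We briefly review the earlier work. The largest number of parts in a system without rainbow cycles whose parts have size at most $d$ is the \emph{rainbow cycle number} $R(d)$. It was shown in~\cite{CGMMM} that $d\le R(d)\le d^4+d$. Berendsohn, Boyadzhiyska and Kozma~\cite{BBK} lowered the upper bound to $d^{2+o(1)}$. The bound $O(d\log d)$ was obtained independently by Akrami, Alon, Chaudhury, Garg, Mehlhorn and Mehta~\cite{AACGMM}, whose probabilistic argument can be derandomized, and by Chashm Jahan, Seddighin, Seyed-Javadi and Sharifi~\cite{CSSS}. Sivashankar~\cite{S} deduced his bound $R(d)<ed$ from the inequality $(k-1)!\sum_i|V_i|\le\prod_i|V_i|$ for systems without rainbow cycles, which is the closest predecessor of Theorem~\ref{thm:main} for parts of unequal size. It is conjectured that $R(d)=d$. Campbell, Gollin, Hendrey and Steiner~\cite{CGHS} proved the corresponding exact statement for the systems that arise from labellings by groups of odd order. Our result gives only the leading term, and we do not settle the exact conjecture.

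\medskip

\paragraph*{\textbf{Overview.}}
The next paragraph fixes our notation. Section~\ref{sec:key} contains the key lemma (Lemma~\ref{lem:contract}), which describes a way of contracting a system without creating rainbow cycles. There we also turn this operation into an algorithm. Together with an estimate from~\cite{S}, this already yields Corollary~\ref{cor:ed}. In Section~\ref{sec:proof} we use the key lemma a second time to sharpen that estimate, and thereby prove Theorem~\ref{thm:main}.

\medskip

\paragraph*{\textbf{Notation and terminology.}}
Let $G$ be a system with parts $(V_i)_{i\in I}$. For $v\notin V_j$, we write $f_j(v)$ for the out-neighbour of $v$ in $V_j$. For $J\subseteq I$ we put $V_J:=\bigcup_{j\in J}V_j$, and we note that $G[V_J]$ is again a system. For $x\notin V_J$, let $\cR_G(x,J)$ be the set of those $v\in V_J$ for which there is a rainbow path from $x$ to $v$ with all vertices other than $x$ in $V_J$. We drop the subscript when $G$ is clear.

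For $t\ge1$, let $h(t)$ be the minimum of $|\cR_G(x,J)|$ over all systems $G$ without rainbow cycles, all sets $J$ of $t$ indices and all $x\notin V_J$. In the terminology of~\cite{CSSS}, this is the rainbow path degree $H(t+1)$. The circular example with $t+1$ parts of size $t+1$ shows that
\begin{equation}\label{eq:upper}
h(t)\le t(t+1).
\end{equation}
Finally, we abbreviate $\Phi_C(G):=\sum_{i\in I}1/(|V_i|+C)$.

\section{Key lemma and proof for the threshold $ed$}\label{sec:key}

In this section we introduce the contraction, describe the algorithm, and prove Corollary~\ref{cor:ed}. The contraction is a multipartite version of the reduction used by Chv\'atal and Szemer\'edi~\cite{CS} for the Caccetta--H\"aggkvist conjecture, in which the vertices close to a given vertex are deleted and arcs are rerouted through that vertex.

\begin{definition}\label{def:contract}
Let $G$ be a system with parts $(V_i)_{i\in I}$, let $S\subsetneq I$ and $u\in V_S$, and let $B\subseteq V_{I\setminus S}$ be a set such that $u\in\cR_G(w,S)$ for every $w\in B$. The \emph{contraction} of $G$ along $(S,u,B)$ is the following system $G'$ with index set $I\setminus S$.

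For each $i\in I\setminus S$ with $B\cap V_i\neq\emptyset$, replace the set $B\cap V_i$ by a single \emph{new} vertex $u_i$. The vertices of $V_{I\setminus S}\setminus B$ are kept and called \emph{old}. Put $\pi(w):=u_i$ for $w\in B\cap V_i$, and $\pi(w):=w$ for old $w$. In the part with index $j$, the out-neighbour of an old vertex $v$ is $\pi(f_j(v))$, and the out-neighbour of a new vertex $u_i$ is $\pi(f_j(u))$.
\end{definition}

All new vertices stand for the same vertex $u$. This is why the parts in $S$ never have to be visited twice when we return from $G'$ to $G$.

\begin{lemma}\label{lem:contract}
Let $G'$ be the contraction of $G$ along $(S,u,B)$.
\begin{enumerate}
\item If $G'$ has a rainbow cycle, then so does $G$.
\item If $S\subseteq J\subseteq I$ and $x\notin V_J\cup B$, then every old vertex of $\cR_{G'}(x,J\setminus S)$ belongs to $\cR_G(x,J)$.
\end{enumerate}
\end{lemma}

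\begin{proof}
For $w\in B$, fix a rainbow path $Q_w$ in $G$ from $w$ to $u$ with all vertices other than $w$ in $V_S$. Observe that an arc of $G'$ between old vertices is an arc of $G$. Similarly, if $(u_i,v)$ is an arc of $G'$ and $v$ is old, then $(u,v)$ is an arc of $G$.

For (1), consider a rainbow cycle of $G'$. If all its vertices are old, it is a cycle of $G$. Otherwise it has a segment $u_i,v_1,\dots,v_m,u_j$ in which $v_1,\dots,v_m$ are old and $m\ge0$. (Here $i=j$ if the cycle has only one new vertex.) Put $v_0:=u$ and $w:=f_j(v_m)$. Then $\pi(w)=u_j$, so $w\in B$. The vertices $v_1,\dots,v_m,w$ lie in distinct parts with indices outside $S$. Hence the path $u,v_1,\dots,v_m,w$ followed by $Q_w$ is a rainbow cycle of $G$.

For (2), let $x=p_0,p_1,\dots,p_m$ be a rainbow path of $G'$ that ends at an old vertex, where $p_1,\dots,p_m$ lie in parts with indices in $J\setminus S$. If all its vertices are old, there is nothing to prove. Otherwise let $p_a=u_i$ be its first and $p_b$ its last new vertex, so that $1\le a\le b<m$. Then $w:=f_i(p_{a-1})$ lies in $B$. The concatenation of $p_0,\dots,p_{a-1}$, the path $Q_w$ and $p_{b+1},\dots,p_m$ is a rainbow path in $G$, which shows that $p_m\in\cR_G(x,J)$.
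\end{proof}

A contraction removes some parts and shrinks the others. The next lemma shows that, if $\Phi_C$ is large enough, then we can always arrange for the second effect to make up for the first.

\begin{lemma}\label{lem:algorithm}
Let $t$ be a positive integer with $h(t)>t$, and let $\lambda>t^2/(h(t)-t)$. Then there are a positive integer $C$ and a deterministic algorithm which finds a rainbow cycle in every system $G$ with $\Phi_C(G)\ge\lambda$. If $G$ has $k$ parts and $N$ vertices, the algorithm uses $O_{t,\lambda}(kN)$ operations.
\end{lemma}

\begin{proof}
Put $\beta:=(h(t)-t)/t^2$. As $\beta\lambda>1$, we can choose a rational $\eta>0$, and then an integer $C$, such that
\begin{equation}\label{eq:constants}
\beta(\lambda-\eta)\ge1+\eta
\qquad\text{and}\qquad
\frac{t(1+\eta)}{\eta C}+\frac tC\le\eta .
\end{equation}
The algorithm works in rounds. Each round starts with a system $G$ satisfying $\Phi_C(G)\ge\lambda$, and it either finds a rainbow cycle in $G$ or produces a contraction $G'$ with $t$ fewer parts and $\Phi_C(G')\ge\Phi_C(G)$. Since the number of parts cannot decrease forever, some round finds a rainbow cycle, and Lemma~\ref{lem:contract}(1) then gives one in the input. We now describe a round, writing $d_i:=|V_i|$.

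Say that $i\in I$ has \emph{level} $\ell\ge0$ if $(1+\eta)^\ell C\le d_i+C<(1+\eta)^{\ell+1}C$, and call a level \emph{crowded} if at least $t$ indices have that level. The indices whose level is not crowded contribute at most
\[
\sum_{\ell\ge0}\frac{t}{(1+\eta)^\ell C}=\frac{t(1+\eta)}{\eta C}<\eta<\lambda
\]
to $\Phi_C(G)$, so there is a crowded level. Let $S$ consist of the indices of $t$ smallest parts in the lowest crowded level, and put
\[
D:=\max_{s\in S}d_s,\qquad L:=\{i\in I\setminus S: d_i\ge D\}.
\]
An index outside $S\cup L$ has a lower level than the members of $S$, and that level is not crowded. Moreover, $S$ contributes at most $t/C$ to $\Phi_C(G)$. Using~\eqref{eq:constants} and the fact that $S$ lies within one level, we get
\begin{equation}\label{eq:LS}
\sum_{i\in L}\frac1{d_i+C}\ge\lambda-\eta
\qquad\text{and}\qquad
\sum_{s\in S}\frac1{d_s+C}\le\frac{(1+\eta)t}{D+C}.
\end{equation}

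From every vertex $y$ of $G$, we follow all rainbow paths whose remaining vertices lie in $V_S$, and we test whether the last vertex has an arc back to $y$. If this reveals a rainbow cycle, the round ends. Otherwise none of the systems $G[V_{S\cup\{i\}}]$ has a rainbow cycle, and so $|\cR(y,S)|\ge h(t)$ for every $y\in V_L$.

Give each $y\in V_i$ with $i\in L$ the weight $(d_i+C)^{-2}$. Choose $u\in V_S$ so that the set $B:=\{y\in V_L: u\in\cR(y,S)\}$ has maximum weight, and let $G'$ be the contraction along $(S,u,B)$. Put $b_i:=|B\cap V_i|$. Since $|V_S|\le tD$, averaging over $u$ gives
\begin{equation}\label{eq:average}
\sum_{i\in L}\frac{b_i}{(d_i+C)^2}\ \ge\ \frac{h(t)}{tD}\sum_{i\in L}\frac{d_i}{(d_i+C)^2}.
\end{equation}
In $G'$, the parts with indices outside $S\cup L$ keep their sizes, and the part with index $i\in L$ has at most $d_i-b_i+1$ vertices. We have $1/(a-z)\ge 1/a+z/a^2$ whenever $a>0$ and $z<a$. Hence the total contribution of $L$ to $\Phi_C$ grows by at least
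\begin{align*}
\sum_{i\in L}\frac{b_i-1}{(d_i+C)^2}
&\ge\Bigl(\frac{h(t)}t-1\Bigr)\sum_{i\in L}\frac{d_i}{D\,(d_i+C)^2}\\
&\ge\frac{\beta t}{D+C}\sum_{i\in L}\frac1{d_i+C}
\ \ge\ \frac{\beta(\lambda-\eta)t}{D+C}.
\end{align*}
The first inequality uses~\eqref{eq:average} and $1\le d_i/D$, the second uses $d_i/(d_i+C)\ge D/(D+C)$, and the third uses~\eqref{eq:LS}. By~\eqref{eq:constants} and~\eqref{eq:LS}, this gain is at least the contribution of $S$, which is all that we lose. Thus $\Phi_C(G')\ge\Phi_C(G)$, as required.

It remains to count operations. We do not write down the arcs of the contracted systems. Instead, we store for each input vertex $z$ in a surviving part its current image $\Pi(z)$, and for each current vertex $v$ an input vertex $\mu(v)$, so that the current out-neighbour of $v$ in the part with index $j$ is $\Pi(f_j(\mu(v)))$, where $f_j$ refers to the input. Initially both maps are the identity. After a contraction we replace $\Pi$ by $\pi\circ\Pi$ and set $\mu(u_i):=\mu(u)$ for each new vertex $u_i$. The number of paths followed from a single vertex is bounded in terms of $t$, so a round takes $O_{t,\lambda}(N)$ operations, and there are at most $k$ rounds. If the tables of all rounds are kept, then undoing one contraction as in the proof of Lemma~\ref{lem:contract}(1) takes $O_t(k)$ operations. The claimed bound follows.
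\end{proof}

To apply Lemma~\ref{lem:algorithm} we need a lower bound on $h(t)$. The following one is due to Sivashankar, and we include its short proof.

\begin{lemma}[\cite{S}]\label{lem:factorial}
For every $t\ge1$ we have $h(t)\ge t\,(t!)^{1/t}\ge t^2/e$.
\end{lemma}

\begin{proof}
Let $G$ have no rainbow cycle, and let $|J|=t$ and $x\notin V_J$. Each of the $t!$ orderings of $J$ determines a rainbow path from $x$. Two of these paths cannot have the same vertex set, as they would visit some pair of vertices in opposite orders, and their union would contain a rainbow cycle. Therefore $\prod_{j\in J}|\cR(x,J)\cap V_j|\ge t!$, and the claim follows from the AM--GM inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ed}]
By Lemma~\ref{lem:factorial} and Stirling's inequality,
\[
\frac{h(t)}t\ \ge\ \frac te\,(2\pi t)^{1/(2t)}\ \ge\ \frac te+\frac{\ln(2\pi t)}{2e}.
\]
Fix $t$ with $\ln(2\pi t)>2e$. Then $h(t)-t>t^2/e$, so Lemma~\ref{lem:algorithm} applies with some $\lambda<e$ and gives a constant $C$. There is a constant $d_0$ such that $ed/(d+C)\ge\lambda$ for all $d\ge d_0$. For these $d$, a system with more than $ed$ parts of size at most $d$ satisfies $\Phi_C\ge\lambda$, and we are done. If $d<d_0$, we keep only $\lfloor ed\rfloor+1$ of the parts. The resulting system has bounded size and contains a rainbow cycle because $R(d)<ed$~\cite{S}, so we can find one by exhaustive search.
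\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In view of Lemma~\ref{lem:algorithm}, it is enough to prove that $h(t)\ge(1-o(1))t^2$. (For comparison, Kleitman and Kwiatkowski~\cite{KK} proved a bound of this form for the length of a word that contains all permutations of $t$ letters as subsequences. The value conjectured for $h(t)$ in~\cite{CSSS} is about $t^2/2$.)

The plan is as follows. Let $\rho$ be the lower limit of $h(t)/t^2$, and suppose that $\rho<1$. The key lemma gives a recursive inequality for the size of $\cR(x,J)$ (Lemma~\ref{lem:recursion}). It shows that $\cR(y,S)$ is noticeably larger than $\rho|S|^2$ as soon as a positive fraction of the parts in $S$ contain nearly $|S|$ of its vertices (Claim~1). On the other hand, when there are many parts to choose from, almost every set $S$ has this property (Lemma~\ref{lem:staircase}). A second application of the recursive inequality carries the improvement over to $h(t)$ itself (Claim~2), contradicting the definition of $\rho$.

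\begin{lemma}\label{lem:recursion}
Let $G$ be a system without rainbow cycles, let $\emptyset\neq S\subsetneq J\subseteq I$ with $|S|=s$ and $|J|=t$, and let $x\notin V_J$. Put $Y:=\cR(x,J\setminus S)$ and $z:=|\cR(x,J)\cap V_S|$. Then
\[
|\cR(x,J)|\ \ge\ h(t-s)+z+\frac1z\sum_{y\in Y}|\cR(y,S)|-t .
\]
\end{lemma}

\begin{proof}
Let $y\in Y$. A rainbow path from $x$ to $y$ through $V_{J\setminus S}$ can be continued by any rainbow path from $y$ through $V_S$, so $\cR(y,S)\subseteq\cR(x,J)\cap V_S$. Consequently, there is a vertex $u\in V_S$ for which $B:=\{y\in Y:u\in\cR(y,S)\}$ has at least $\frac1z\sum_{y\in Y}|\cR(y,S)|$ elements.

Let $G'$ be the contraction along $(S,u,B)$. By Lemma~\ref{lem:contract}(1) it has no rainbow cycle, so $|\cR_{G'}(x,J\setminus S)|\ge h(t-s)$. This set contains at most $t$ new vertices. By Lemma~\ref{lem:contract}(2), its old vertices lie in $\cR_G(x,J)\setminus(V_S\cup B)$. Since $B\subseteq\cR_G(x,J)\setminus V_S$, we conclude that $h(t-s)\le|\cR_G(x,J)|-z-|B|+t$.
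\end{proof}

\begin{definition}
A set $S\subseteq I$ is a \emph{staircase} for a vertex $y\notin V_S$ if its elements can be listed as $a_1,\dots,a_s$ so that $|\cR(y,S)\cap V_{a_j}|\ge j$ for all $j\in\{1,\dots,s\}$.
\end{definition}

To find staircases, we add one part at a time and try to enlarge the set of reachable vertices in every remaining part. The obstruction is a cycle of parts along which these sets are mapped into one another. For group labellings, such cycles were used in~\cite[Lemma~2.1]{CGHS} to obtain a non-trivial stabilizer. There is no group in our setting, and we use instead the random choice of one vertex per part from~\cite{AACGMM} to show that the obstruction is rare.

\begin{lemma}\label{lem:staircase}
For every $s\ge1$ and $\delta>0$ there is an integer $m_0$ with the following property. If $G$ is a system without rainbow cycles, $|J|=m\ge m_0$ and $y\notin V_J$, then all but at most $\delta\binom ms$ of the $s$-element subsets of $J$ are staircases for $y$.
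\end{lemma}

\begin{proof}
Let $\sigma$ be a sequence of fewer than $s$ distinct elements of $J$, and let $J_\sigma$ be the set of elements of $J$ not occurring in $\sigma$. For $b\in J_\sigma$ we define $X_b(\sigma)\subseteq V_b$ recursively by
\[
X_b(\emptyset):=\{f_b(y)\},\qquad X_b(\sigma a):=X_b(\sigma)\cup f_b(X_a(\sigma)).
\]
By induction, $1\le|X_b(\sigma)|\le2^s$, and every vertex of $X_b(\sigma)$ is the end of a rainbow path from $y$ whose internal vertices lie in parts listed in $\sigma$. Let $F_\sigma$ be the digraph on $J_\sigma$ in which $(a,b)$ is an arc if $a\ne b$ and $f_b(X_a(\sigma))\subseteq X_b(\sigma)$. Put $\Delta:=2^s\ln m$.

We claim that every non-empty set $U\subseteq J_\sigma$ contains a vertex with at most $\Delta$ out-neighbours in $F_\sigma[U]$. Suppose not, and choose $v_a\in X_a(\sigma)$ uniformly and independently for all $a\in U$. Given $v_a$, each out-neighbour $b$ of $a$ in $F_\sigma[U]$ satisfies $v_b=f_b(v_a)$ with probability at least $2^{-s}$, and these events are independent. The probability that none of them occurs is less than $(1-2^{-s})^\Delta\le1/m$. Hence there is an outcome in which every chosen vertex has a chosen out-neighbour. The chosen vertices then span a directed cycle, which is rainbow, a contradiction.

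By repeatedly removing a vertex as in the claim, we obtain a linear order $\prec_\sigma$ on $J_\sigma$ in which every vertex has at most $\Delta$ later out-neighbours. Call a sequence $\sigma ab$ of at most $s$ distinct elements of $J$ \emph{bad} if $(a,b)$ is an arc of $F_\sigma$ and $a\prec_\sigma b$. There are at most $m^{\ell-1}\Delta$ bad sequences of length $\ell$, and a uniformly random $s$-element set $S\subseteq J$ contains the entries of a given one with probability at most $(s/m)^\ell$. So $S$ contains the entries of some bad sequence with probability at most $s^{s+1}\Delta/m$, which is at most $\delta$ when $m$ is large.

Now let $S$ be a set for which this does not happen. Having chosen $\sigma=a_1\dots a_{j-1}$, let $a_j$ be the first element of $S\cap J_\sigma$ with respect to $\prec_\sigma$. For every other $b\in S\cap J_\sigma$, the sequence $\sigma a_jb$ is not bad, so $(a_j,b)$ is not an arc of $F_\sigma$. This means that $|X_b(\sigma a_j)|>|X_b(\sigma)|$. It follows that $|X_{a_j}(a_1\dots a_{j-1})|\ge j$ for every $j$. As this set is contained in $\cR(y,S)\cap V_{a_j}$, the set $S$ is a staircase for $y$.
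\end{proof}

We can now combine the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho:=\liminf_{t\to\infty}h(t)/t^2$. If $\rho\ge1$, then some $t$ satisfies $h(t)>t$ and $t^2/(h(t)-t)<1+\eps$, and the theorem follows from Lemma~\ref{lem:algorithm} with $\lambda=1+\eps$. So suppose for a contradiction that $\rho<1$. By Lemma~\ref{lem:factorial} we have $\rho\ge1/e$.

Put $\alpha:=(1-\rho)^2/4$, so that $0<\alpha\le1/4$, and define
\[
g(r):=r(1-\alpha)^2+\alpha(1-\alpha)(1+r^2)=r+\alpha\bigl((1-\alpha)(1-r)^2-r\alpha\bigr).
\]
Then $g(\rho)=\rho+\alpha^2(4-4\alpha-\rho)>\rho$. By continuity, we can fix numbers $r$, $\rho_1$ and $\rho_2$ with
\[
0<r<\rho<\rho_2<\rho_1<g(r).
\]
Note that $h(m)\ge rm^2$ for all sufficiently large $m$.

\medskip

\paragraph*{\textbf{Claim 1.} The following holds for all sufficiently large $s$. If $G$ is a system without rainbow cycles and $S$ is a staircase of size $s$ for a vertex $y$, then $|\cR(y,S)|\ge\rho_1s^2$.}

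\begin{proof}[Proof of Claim~1.]
Let $q:=\lceil\alpha s\rceil$, and let $Q$ consist of the last $q$ elements of the staircase. Then $z:=|\cR(y,S)\cap V_Q|\ge q(s-q)$. We apply Lemma~\ref{lem:recursion} with $y$, $S$ and $Q$ in the roles of $x$, $J$ and $S$. The sum in that lemma has at least $h(s-q)\ge r(s-q)^2$ terms, each of which is at least $h(q)\ge rq^2$. Hence
\[
|\cR(y,S)|\ \ge\ r(s-q)^2+z+\frac{r^2q^2(s-q)^2}{z}-s .
\]
The right-hand side is increasing in $z$ for $z\ge rq(s-q)$, and $r<1$. Therefore
\[
|\cR(y,S)|\ \ge\ r(s-q)^2+(1+r^2)\,q(s-q)-s\ =\ (g(r)-o(1))\,s^2 ,
\]
which is at least $\rho_1s^2$ for large $s$.
\end{proof}

From now on, we fix $s$ so large that Claim~1 applies and $A:=s\sqrt{\rho_2}$ satisfies $A-2>s\sqrt\rho$.

\medskip

\paragraph*{\textbf{Claim 2.} For all sufficiently large $t$ we have $\sqrt{h(t)}\ge\sqrt{h(t-s)}+A-2$.}

\begin{proof}[Proof of Claim~2.]
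Choose a system $G$ without rainbow cycles, a set $J$ of $t$ indices and a vertex $x\notin V_J$ with $|\cR(x,J)|=h(t)$. Put $c:=\sqrt{h(t-s)}$ and $\delta:=(1-\rho_2/\rho_1)/3$. For large $t$, Lemma~\ref{lem:factorial} gives $c^2\ge(t-s)^2/e\ge t(t+1)/3$. Together with~\eqref{eq:upper}, this yields $h(t)\le3c^2$ and $t\le2c$.

Let $y\in\cR(x,J)$, say $y\in V_i$. By Lemma~\ref{lem:staircase}, at most $\delta\binom ts$ of the $s$-element subsets of $J\setminus\{i\}$ fail to be a staircase for $y$. By averaging, there is an $s$-element set $S\subseteq J$ that is a staircase for all but at most $\delta h(t)\le3\delta c^2$ vertices of $\cR(x,J)\setminus V_S$. The set $Y:=\cR(x,J\setminus S)$ consists of at least $c^2$ of these vertices. Claim~1 now shows that
\[
\sum_{y\in Y}|\cR(y,S)|\ \ge\ (1-3\delta)c^2\cdot\rho_1s^2\ =\ c^2A^2 .
\]
With $z:=|\cR(x,J)\cap V_S|$, Lemma~\ref{lem:recursion} and the AM--GM inequality give
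\[
h(t)\ \ge\ c^2+z+\frac{c^2A^2}{z}-t\ \ge\ c^2+2cA-t\ \ge\ c^2+2c(A-1).
\]
The last expression is at least $(c+A-2)^2$ as soon as $2c\ge(A-2)^2$, which is the case for large $t$.
\end{proof}

Iterating Claim~2 within each residue class modulo $s$, we obtain
\[
\sqrt\rho\ =\ \liminf_{t\to\infty}\frac{\sqrt{h(t)}}{t}\ \ge\ \frac{A-2}{s}\ >\ \sqrt\rho .
\]
This contradiction shows that $\rho\ge1$, and Theorem~\ref{thm:main} is proved.
\end{proof}

\end{document}
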